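\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{assume}[theo]{Assumption}
\newtheorem*{theoA}{Theorem~\ref{atomic}}
\newtheorem*{theoB}{Theorem}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\newtheorem{exams}[theo]{Examples}

\newcommand\Set{\operatorname{\bf Set}}
\newcommand\Gra{\operatorname{\bf Gra}}
\newcommand\Ab{\operatorname{\bf Ab}}
\newcommand\Comp{\operatorname{\bf Comp}}
\newcommand\Str{\operatorname{\bf Str}}
\newcommand\Ord{\operatorname{\bf Ord}}
\newcommand\op{\mathrm{op}}
\newcommand\im{\operatorname{im}}
\newcommand\colim{\operatorname*{colim}}
\newcommand\ca{\mathcal A}
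\newcommand\cc{\mathcal C}
\newcommand\cd{\mathcal D}
\newcommand\ck{\mathcal K}
\newcommand\cm{\mathcal M}
\newcommand\crr{\mathcal R}
\newcommand\cs{\mathcal S}
\newcommand\LL{\mathbb L}


\begin{document}
\title[Intersections of reflective subcategories]
{Intersections of reflective subcategories of locally presentable categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the intersection problem for reflective subcategories in the setting of locally presentable categories. The intersection of two reflective subcategories is always reflective if and only if weak Vop\v enka's principle holds, and the same is true for coreflective subcategories. When the principle fails, a counterexample exists in which one of the two subcategories is defined by a single universally quantified atomic formula. We then show that the equivalence already holds within the categories of graphs, of abelian groups, and of compact Hausdorff spaces, as well as for homotopical localizations of spaces and of spectra.
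\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 1967 Herrlich asked whether reflective subcategories of topological spaces are closed under intersections. Ad\'amek and Rosick\'y~\cite{AR1} showed that they are not, and with Trnkov\'a~\cite{TAR} they later found two reflective subcategories whose intersection is not reflective. For general categories, Kelly~\cite{K} studied the problem as that of the existence of meets in the ordered collection of reflective subcategories. Here we solve it for locally presentable categories.

In this setting two positive answers were known. The intersection of two reflective subcategories is reflective if both are small-orthogonality classes~\cite[Chapter~1]{AR}. It is also reflective under {\em weak Vop\v enka's principle}, a large cardinal axiom which makes every limit-closed subcategory reflective~\cite{ART}. If the principle fails, there are non-reflective orthogonality classes of graphs~\cite[Chapter~6]{AR} and of abelian groups~\cite{P}. Such a class is the intersection of a proper class of small-orthogonality classes, but any set of those has reflective intersection. So these examples leave open whether the intersection of {\em two} reflective subcategories is reflective without any set-theoretic hypothesis, and we know of no earlier answer to this question.

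We show that the hypothesis is needed, even when one of the subcategories is as simple as possible. Let $\LL$ be the language with a unary relation symbol $P$ and three binary relation symbols, and let $\cs\subseteq\Str(\LL)$ be the reflective subcategory of the structures satisfying $(\forall x)P(x)$.

\begin{theoA}
If weak Vop\v enka's principle fails, there is a reflective subcategory $\crr$ of $\Str(\LL)$ such that the initial object has no weak reflection in $\crr\cap\cs$.
\end{theoA}

As in the bitopological example of~\cite{AR1}, the cause is that applying the two reflections alternately never comes to an end. We construct a chain of structures indexed by all ordinals and divide its steps between two orthogonality classes. The work lies in proving that each class is reflective on its own. For this we use a second sequence of structures, each of which receives exactly one morphism from each member of the chain.

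To reach other categories, we isolate the relevant properties of these two sequences in the notion of a {\em gap} (Definition~\ref{gap}). Every complete, cocomplete, wellpowered and cowellpowered category with a gap has two reflective subcategories with non-reflective intersection (Theorem~\ref{gap-theorem}). These hypotheses on the category are self-dual, so the argument also covers coreflective subcategories. We obtain:

\begin{theoB}[part of Theorem~\ref{main}]
The following are equivalent:
\begin{enumerate}
\item weak Vop\v enka's principle holds;
\item in every locally presentable category, the intersection of two reflective subcategories is reflective;
\item in every locally presentable category, the intersection of two coreflective subcategories is coreflective.
\end{enumerate}
\end{theoB}

In particular, (2) and (3) are false if there are no measurable cardinals, and are consistent relative to a Woodin cardinal~\cite{W2}. One might have expected the full Vop\v enka's principle in connection with (3), since that is what the coreflectivity of all colimit-closed subcategories amounts to~\cite{RTA}. By a theorem of Wilson~\cite{W1}, the weak principle is strictly weaker.

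Conditions (2) and (3) need only be tested in a single category, which can be that of graphs, semigroups, commutative rings, or abelian groups. The intersection property for reflective subcategories is also equivalent to weak Vop\v enka's principle in the category of compact Hausdorff spaces, in contrast with the case of all topological spaces. Finally, the same holds in the $\infty$-categories of spaces and of spectra (Corollary~\ref{homotopy}).

\section{Preliminaries}

We work in G\"odel--Bernays set theory with global choice. Categories are locally small, and subcategories are full and closed under isomorphisms. We write $\Ord$ for the ordered class of ordinals, and $\Gra$ for the category of graphs, that is, of sets with a binary relation.

Our reference for locally presentable categories is~\cite{AR}. Such a category $\ck$ is complete, cocomplete, wellpowered and cowellpowered, and its slices $\ck/X$ are locally presentable~\cite[Chapter~1]{AR}. Moreover, $\ck$ has a full embedding into $\Gra$ \cite[Theorem~2.65]{AR}. Much of the paper uses only the following.

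\begin{assume}\label{assum}
The category $\ck$ is complete, cocomplete, wellpowered and cowellpowered.
\end{assume}

Under this assumption every morphism $f\colon X\to Y$ has an {\em image} $\im f$, the least subobject of $Y$ through which $f$ factors. Since $\ck$ has equalizers, the induced morphism $X\to\im f$ is an epimorphism. By a {\em quotient} of $X$ we mean the codomain of an epimorphism with domain $X$.

An object $Y$ is {\em orthogonal} to a morphism $m$ if $\ck(m,Y)$ is a bijection. The objects orthogonal to all members of a class of morphisms form an {\em orthogonality class}, which is closed under limits. Every reflective subcategory is the orthogonality class of its reflection morphisms. Dually, a {\em co-orthogonality class} consists of the objects $Y$ for which $\ck(Y,m)$ is a bijection for all $m$ in a given class.

Let $\ca$ be a class of objects. A {\em weak reflection} of $X$ in $\ca$ is a morphism $X\to A$, with $A\in\ca$, through which every morphism from $X$ to an object of $\ca$ factors. The class $\ca$ satisfies the {\em solution set condition} if for each $X$ there is a set of morphisms $X\to A_i$, with $A_i\in\ca$, such that every morphism from $X$ to an object of $\ca$ factors through one of them.

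\begin{nota}
We denote by $\widehat\ca$ the orthogonality class determined by those morphisms to which all objects of $\ca$ are orthogonal. It is the least orthogonality class containing $\ca$.
\end{nota}

The next lemma is a form of the standard construction of reflective hulls (compare \cite{CHK,K}).

\begin{lemma}\label{hull}
Under Assumption~\ref{assum}, if $\ca$ satisfies the solution set condition, then $\widehat\ca$ is reflective.
\end{lemma}
\begin{proof}
Given $X$, let $r\colon X\to\prod_iA_i$ be induced by a solution set. Let $LX$ be the intersection of all subobjects of $\prod_iA_i$ which lie in $\widehat\ca$ and through which $r$ factors. Then $LX\in\widehat\ca$, and $r$ induces $\eta\colon X\to LX$.

Every morphism $X\to A$ with $A\in\ca$ factors through $\eta$. If $g,h\colon LX\to A$ satisfy $g\eta=h\eta$, then their equalizer is one of the subobjects being intersected, so $g=h$. Thus all objects of $\ca$ are orthogonal to $\eta$, and therefore so are all objects of $\widehat\ca$. Hence $\eta$ is a reflection.
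\end{proof}

\begin{defi}[\cite{ART}]
{\em Weak Vop\v enka's principle} states that there is no full embedding $\Ord^{\op}\to\Gra$.
\end{defi}

The principle implies that measurable cardinals exist~\cite{ART}, and it holds in $V_{\kappa+1}$ when $\kappa$ is a Woodin cardinal~\cite{W2}. We use it through the following result.

\begin{theo}[{\cite{ART}, \cite[Theorem~6.22]{AR}}]\label{limit-closed}
Under weak Vop\v enka's principle, every subcategory of a locally presentable category which is closed under limits is reflective.
\end{theo}

\section{Structures with levels}

This section contains the basic construction and the first counterexample.

\begin{assume}\label{fails}
Weak Vop\v enka's principle fails. We fix graphs $G_\xi$, for $\xi\in\Ord$, such that there is exactly one morphism $g_{\xi\eta}\colon G_\xi\to G_\eta$ if $\eta\leq\xi$, and none if $\eta>\xi$.
\end{assume}

Each $G_\xi$ is non-empty, since it has no morphism to $G_{\xi+1}$.

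Let $\LL$ consist of a unary relation symbol $P$ and binary relation symbols $\sim$, $E$ and $\prec$. The category $\Str(\LL)$ of possibly empty $\LL$-structures and relation-preserving maps is locally finitely presentable. A subobject of a structure is a subset equipped with relations contained in the given ones.

The elements of our structures are pairs $(\xi,x)$ with $x\in G_\xi$, and we call $\xi$ the {\em level} of $(\xi,x)$.

\begin{defi}
Let $\alpha$ and $\gamma$ be ordinals.
\begin{enumerate}
\item The structure $A_\alpha$ consists of all pairs of level $<\alpha$. Every element satisfies $P$, and
\begin{align*}
(\xi,x)\sim(\eta,y)&\iff \xi=\eta,\\
(\xi,x)\mathrel{E}(\eta,y)&\iff \xi=\eta\text{ and $(x,y)$ is an edge of $G_\xi$},\\
(\xi,x)\prec(\eta,y)&\iff \xi<\eta.
\end{align*}
\item The structure $B_\alpha$ is obtained from $A_{\alpha+1}$ by removing the elements of level $\alpha$ from the relation $P$.
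\item The structure $H_\gamma$ is obtained from $A_{\gamma+1}$ by adding $(\gamma,x)\prec(\gamma,y)$ for all $x,y\in G_\gamma$.
\end{enumerate}
\end{defi}

The inclusions give morphisms
$$A_\alpha\xrightarrow{\ m_\alpha\ }B_\alpha\xrightarrow{\ e_\alpha\ }A_{\alpha+1}.$$
The structure $A_0$ is initial, and $A_\lambda=\colim_{\alpha<\lambda}A_\alpha$ for limit ordinals $\lambda$. We define {\em truncation at $\gamma$} by
$$t_\gamma(\xi,x)=\begin{cases}(\xi,x)&\text{if }\xi\leq\gamma,\\ (\gamma,g_{\xi\gamma}(x))&\text{if }\xi>\gamma.\end{cases}$$

\begin{rem}
Two devices in this construction also appear in Wilson's proof that the weak and semi-weak Vop\v enka principles are equivalent~\cite[Section~3]{W1}. Graphs are attached to ordinals so that no morphism can raise an ordinal, and a relation is made trivial at the top ordinal so that truncations are morphisms.
\end{rem}

\begin{lemma}\label{rigid}
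Let $T$ be $A_\alpha$ or $B_\alpha$. For every $\gamma$, the truncation $t_\gamma$ is the unique morphism $T\to H_\gamma$.
\end{lemma}
\begin{proof}
Clearly $t_\gamma$ preserves $P$, $\sim$ and $E$. It preserves $\prec$ because, for $\xi<\eta$, either $\min(\xi,\gamma)<\min(\eta,\gamma)$ or both minima equal $\gamma$.

Let $h\colon T\to H_\gamma$ be a morphism. Since $h$ preserves $\sim$ and $E$, it has the form
$$h(\xi,x)=(\varphi(\xi),h_\xi(x)),$$
where $\varphi(\xi)\leq\gamma$ and $h_\xi\colon G_\xi\to G_{\varphi(\xi)}$ is a morphism of graphs. By Assumption~\ref{fails} we have $\varphi(\xi)\leq\min(\xi,\gamma)$ and $h_\xi=g_{\xi\varphi(\xi)}$.

It remains to prove that $\varphi(\eta)\geq\min(\eta,\gamma)$, which we do by induction on $\eta$. This is clear if $\varphi(\eta)=\gamma$. If $\varphi(\eta)<\gamma$, then preservation of $\prec$ and the inductive hypothesis give
$$\min(\xi,\gamma)=\varphi(\xi)<\varphi(\eta)<\gamma$$
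for all $\xi<\eta$. Hence $\xi<\varphi(\eta)$ for all $\xi<\eta$, that is, $\varphi(\eta)\geq\eta$.
\end{proof}

Let $\cs$ be the subcategory of $\Str(\LL)$ defined by $(\forall x)P(x)$. It is reflective, and the reflection simply enlarges $P$.

\begin{theo}\label{atomic}
If weak Vop\v enka's principle fails, there is a reflective subcategory $\crr$ of $\Str(\LL)$ such that the initial object has no weak reflection in $\crr\cap\cs$.
\end{theo}
\begin{proof}
Let $\ca$ be the class of structures which are subobjects of some $H_\gamma$ and are orthogonal to every $m_\alpha$. By Lemma~\ref{rigid}, a subobject $Y$ of $H_\gamma$ receives at most one morphism from each $A_\alpha$ and each $B_\alpha$. Thus $Y\in\ca$ exactly when, for every $\alpha$, the existence of a morphism $A_\alpha\to Y$ implies that of a morphism $B_\alpha\to Y$. In particular $H_\gamma\in\ca$.

We verify the solution set condition for $\ca$. Fix a structure $X$ and an infinite cardinal $\kappa>|X|$. It suffices to factor each $f\colon X\to Y$ with $Y\in\ca$ through an object of $\ca$ of cardinality at most $|H_\kappa|$. Say that $Y$ is a subobject of $H_\gamma$. If $\gamma\leq\kappa$, then $Y$ itself will do. So let $\gamma>\kappa$, in which case the morphisms from $A_\alpha$ and $B_\alpha$ to $H_\gamma$ are inclusions for $\alpha\leq\kappa$.

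Let $\alpha$ be the least ordinal for which one of the following holds:
\begin{enumerate}
\item[(i)] there is no morphism $A_{\alpha+1}\to Y$;
\item[(ii)] $f(X)$ has no element of level $\alpha$.
\end{enumerate}
Since $|X|<\kappa$, we have $\alpha<\kappa$. By minimality there are morphisms $A_{\xi+1}\to Y$ for all $\xi<\alpha$, and their union is a morphism $A_\alpha\to Y$. As $Y\in\ca$, there is a morphism $B_\alpha\to Y$. Let $Y'$ be the image of the induced morphism $X+B_\alpha\to Y$; its elements and related tuples are just those coming from $X$ or from $B_\alpha$. Then $f$ factors through $Y'$, and $|Y'|\leq|H_\kappa|$.

There is no morphism $A_{\alpha+1}\to Y'$. In case (i) this is because $Y'$ is a subobject of $Y$, and in case (ii) because no element of level $\alpha$ satisfies $P$ in $Y'$. Hence for $\beta>\alpha$ there is no morphism $A_\beta\to Y'$, while for $\beta\leq\alpha$ we have $B_\beta\to B_\alpha\to Y'$. Therefore $Y'\in\ca$.

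By Lemma~\ref{hull}, the subcategory $\crr:=\widehat\ca$ is reflective. An object $Y$ of $\crr\cap\cs$ is orthogonal to every $m_\alpha$ because it lies in $\crr$, and to every $e_\alpha$ because it lies in $\cs$. By transfinite induction, it is orthogonal to $A_0\to A_\alpha$ for every $\alpha$. So there is a morphism $A_\alpha\to Y$ for every $\alpha$.

Suppose that $A_0\to Y$ is a weak reflection in $\crr\cap\cs$. Since $H_\alpha\in\crr\cap\cs$, there is also a morphism $Y\to H_\alpha$. By Lemma~\ref{rigid}, the composite
$$A_\alpha\longrightarrow Y\longrightarrow H_\alpha$$
is the inclusion. Thus $|Y|\geq|A_\alpha|\geq|\alpha|$ for all $\alpha$, which is impossible.
\end{proof}

\begin{rem}
The subcategory $\cs$ is the orthogonality class of a single epimorphism between one-element structures. On the other hand $\crr$ cannot be the orthogonality class of a set of morphisms, since then $\crr\cap\cs$ would be one too, and would be reflective.
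\end{rem}

For later use we record the properties of the construction which can be stated without reference to elements.

\begin{propo}\label{graphs}
If weak Vop\v enka's principle fails, there are functors $C\colon\Ord\to\Gra$ and $H\colon\Ord^{\op}\to\Gra$ such that:
\begin{enumerate}
\item[(a)] for all $\alpha,\gamma$ there is exactly one morphism $c_{\alpha\gamma}\colon C_\alpha\to H_\gamma$;
\item[(b)] for $\alpha<\gamma$ there is a parallel pair $u,v$ with domain $H_\gamma$ such that $uc_{\alpha\gamma}=vc_{\alpha\gamma}$ and $uc_{\alpha+1,\gamma}\neq vc_{\alpha+1,\gamma}$;
\item[(c)] for $\gamma<\alpha$ there is a parallel pair $u,v$ with codomain $C_\alpha$ such that $c_{\alpha\gamma}u=c_{\alpha\gamma}v$ and $c_{\alpha,\gamma+1}u\neq c_{\alpha,\gamma+1}v$;
\item[(d)] for all $\alpha,\gamma$ there is a parallel pair $u,v$ with domain $H_\gamma$ such that $uc_{\alpha\gamma}\neq vc_{\alpha\gamma}$.
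\end{enumerate}
\end{propo}
\begin{proof}
Full embeddings preserve these properties, so it is enough to find such functors with values in $\Str(\LL)$. Take $C_\alpha=A_{\alpha+1}$ with the inclusions, and the structures $H_\gamma$ with the truncations $t_\gamma\colon H_\delta\to H_\gamma$ for $\gamma\leq\delta$. The latter preserve the additional pairs in $\prec$, since level $\delta$ is sent to level $\gamma$. They form a functor by uniqueness of the $g_{\xi\eta}$. Property (a) is Lemma~\ref{rigid}.

Let $W$ be the set $\{0,1\}$ with all relations total, so that every map into $W$ is a morphism. For (b), let $u\colon H_\gamma\to W$ be constantly $0$, and let $v$ be the characteristic function of the elements of level $>\alpha$. For (d), take the two constant maps into $W$.

For (c), choose $x\in G_{\gamma+1}$. Let $u$ and $v$ be the morphisms from the one-element structure with empty relations which pick out $(\gamma+1,x)$ and $(\gamma,g_{\gamma+1,\gamma}(x))$.
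\end{proof}

\section{Gaps}

Throughout this section $\ck$ satisfies Assumption~\ref{assum}, and no set-theoretic hypothesis is made.

The proof of Theorem~\ref{atomic} used that a join of subobjects of a relational structure is just their union. For groups or rings a join can be much larger, and it might contain the next member of the chain. We shall prevent this by passing to a rapidly growing subchain.

Let $C\colon\Ord\to\ck$ be a functor, and let $Y$ be orthogonal to all the morphisms $C_\alpha\to C_\beta$ of this chain. Then each $a\colon C_0\to Y$ extends uniquely to a cocone $(a_\alpha\colon C_\alpha\to Y)_\alpha$, and the images $\im a_\alpha$ increase with $\alpha$. We call $a$ {\em stationary} if $\im a_\alpha=\im a$ for all $\alpha$.

\begin{defi}\label{gap}
A {\em gap} in $\ck$ consists of a functor $C\colon\Ord\to\ck$ and objects $H_\gamma$, for $\gamma\in\Ord$, such that:
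\begin{enumerate}
\item[(G1)] each $H_\gamma$ is orthogonal to all the morphisms $C_\alpha\to C_\beta$ of the chain;
\item[(G2)] for $\gamma>0$, the set $N_\gamma$ of non-stationary morphisms $C_0\to H_\gamma$ is non-empty and at most countable;
\item[(G3)] $\im a_\alpha<\im a_{\alpha+1}$ whenever $\alpha<\gamma$ and $a\in N_\gamma$.
\end{enumerate}
\end{defi}

Fix a gap $(C,H)$, and write the class of objects of $\ck$ as the union of an increasing sequence of sets $\ck_\xi$, for $\xi\in\Ord$.

We define a strictly increasing function $\nu\colon\Ord\to\Ord$ by recursion, and put $D_\xi=C_{\nu(\xi)}$. Let $\nu(0)=0$, and take suprema at limit ordinals. Suppose that $\nu(\eta)$ is defined for $\eta\leq\xi$. Call an object {\em $\xi$-bounded} if it is a quotient of a coproduct
$$X+\coprod_{(n,\eta)\in J}D_\eta,\qquad\text{where }X\in\ck_\xi\text{ and }J\subseteq\omega\times(\xi+1).$$
Up to isomorphism there is only a set of $\xi$-bounded objects. We let $\nu(\xi+1)$ be the least cardinal which exceeds $\nu(\xi)$ and exceeds the number of subobjects of each of them.

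\begin{nota}
For $\xi>0$ let
$$s_\xi\colon\colim_{\eta<\xi}D_\eta\longrightarrow D_\xi$$
be the comparison morphism; thus $s_{\xi+1}$ is just $D_\xi\to D_{\xi+1}$. Let $\Omega_0$ be the class of non-zero even ordinals, which includes the limit ordinals, and let $\Omega_1$ be the class of odd ordinals. For $j=0,1$, we denote by $\ca_j$ the class of objects which are subobjects of some $H_\gamma$ and are orthogonal to $s_\xi$ for all $\xi\in\Omega_j$.
\end{nota}

By (G1), the morphisms $\colim_{\eta<\xi}D_\eta\to H_\gamma$ are given by the cocones $(a_{\nu(\eta)})_{\eta<\xi}$ with $a\colon C_0\to H_\gamma$. Each has $a_{\nu(\xi)}$ as its unique extension along $s_\xi$. So $H_\gamma$ lies in both $\ca_0$ and $\ca_1$. Moreover, a subobject $Y$ of $H_\gamma$ is orthogonal to $s_\xi$ if and only if every $a\colon C_0\to H_\gamma$ satisfies
\begin{equation}\label{criterion}
\big(\im a_{\nu(\eta)}\leq Y\text{ for all }\eta<\xi\big)\ \Longrightarrow\ \im a_{\nu(\xi)}\leq Y.
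\end{equation}
Since $\xi>0$, this implication is automatic when $a$ is stationary.

\begin{lemma}\label{solution}
The classes $\ca_0$ and $\ca_1$ satisfy the solution set condition.
\end{lemma}
\begin{proof}
Fix $j$ and an object $X$, and choose $\xi$ such that $X\in\ck_\xi$ and $\xi+1\notin\Omega_j$. Let $f\colon X\to Y$ be a morphism, where $Y\in\ca_j$ is a subobject of $H_\gamma$. Up to isomorphism, only a set of objects $Y$ arises from the ordinals $\gamma<\nu(\xi+1)$. So we may assume that $\gamma\geq\nu(\xi+1)$, and it suffices to factor $f$ through a $\xi$-bounded object of $\ca_j$.

Consider the set
$$J=\{(a,\eta)\mid a\in N_\gamma,\ \eta\leq\xi,\ \im a_{\nu(\eta)}\leq Y\}.$$
Let $Y'\leq Y$ be the image of the morphism
$$X+\coprod_{(a,\eta)\in J}D_\eta\longrightarrow Y$$
induced by $f$ and the $a_{\nu(\eta)}$. Then $f$ factors through $Y'$, and $Y'$ is $\xi$-bounded by (G2). For every $a\in N_\gamma$ we have:
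\begin{enumerate}
\item[(i)] if $\eta\leq\xi$, then $\im a_{\nu(\eta)}\leq Y'$ if and only if $\im a_{\nu(\eta)}\leq Y$;
\item[(ii)] $\im a_{\nu(\xi+1)}\not\leq Y'$.
\end{enumerate}
Statement (i) holds by the definition of $Y'$. If (ii) failed, then by (G3) the images $\im a_\alpha$ with $\alpha<\nu(\xi+1)$ would be pairwise distinct subobjects of $Y'$. This contradicts the choice of $\nu(\xi+1)$.

Now let $\zeta\in\Omega_j$, so that $\zeta\neq\xi+1$. We check \eqref{criterion} for $Y'$, the morphism $s_\zeta$, and $a\in N_\gamma$. If $\zeta\leq\xi$, then by (i) it follows from the same implication for $Y$. If $\zeta>\xi+1$, then by (ii) its premise is false. Hence $Y'\in\ca_j$.
\end{proof}

\begin{theo}\label{gap-theorem}
Let $\ck$ satisfy Assumption~\ref{assum}, and let $(C,H)$ be a gap in $\ck$. Then there are reflective subcategories $\crr_0$ and $\crr_1$ of $\ck$ such that $C_0$ has no weak reflection in $\crr_0\cap\crr_1$.
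\end{theo}
\begin{proof}
By Lemmas~\ref{hull} and~\ref{solution}, the subcategories $\crr_j:=\widehat{\ca_j}$ are reflective. Their intersection contains every $H_\gamma$, and its objects are orthogonal to $s_\xi$ for all $\xi>0$.

Suppose that $y\colon C_0\to Y$ is a weak reflection in $\crr_0\cap\crr_1$. By recursion, $y$ extends to a cocone $(y_\xi\colon D_\xi\to Y)_\xi$. Since $Y$ has only a set of subobjects, there is $\xi$ with $\im y_\xi=\im y_{\xi+1}$.

Put $\gamma=\nu(\xi+1)$ and choose $a\in N_\gamma$. Then $a=gy$ for some $g\colon Y\to H_\gamma$, and (G1) gives $a_{\nu(\eta)}=gy_\eta$ for all $\eta$. The pullback of $\im a_{\nu(\xi)}$ along $g$ is a subobject of $Y$ through which $y_\xi$ factors. Hence $y_{\xi+1}$ factors through it as well, and so
$$\im a_{\nu(\xi)+1}\leq\im a_{\nu(\xi+1)}\leq\im a_{\nu(\xi)}.$$
Since $\nu(\xi)<\gamma$, this contradicts (G3).
\end{proof}

\section{Gaps from embeddings}

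We now transport the graphs of Proposition~\ref{graphs} to other categories. The functors used for this need not preserve limits, colimits, or monomorphisms. We write $\Comp$ for the category of compact Hausdorff spaces.

\begin{propo}\label{transfer}
Suppose that weak Vop\v enka's principle fails, and let $\ck$ satisfy Assumption~\ref{assum}.
\begin{enumerate}
\item If there is a full embedding $F\colon\Gra\to\ck$, then $\ck$ and $\ck^{\op}$ have gaps.
\item If $\ck$ is additive and a functor $F\colon\Gra\to\ck$ induces isomorphisms
$$\mathbb Z[\Gra(X,Y)]\cong\ck(FX,FY)$$
from the free abelian groups on the hom-sets, then $\ck$ and $\ck^{\op}$ have gaps.
\item If there is a faithful functor $F\colon\Gra^{\op}\to\Comp$ such that every non-constant continuous map $FY\to FX$ equals $Ff$ for some $f\colon X\to Y$, then $\Comp$ has a gap.
\end{enumerate}
\end{propo}
\begin{proof}
Let $C$ and $H$ be as in Proposition~\ref{graphs}. We use the following observation: if $ua=va$ and $ub\neq vb$, then $\im b\not\leq\im a$. Indeed, the equalizer of $u$ and $v$ contains $\im a$ but not $\im b$.

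$(1)$. Consider the chain $FC$ and the objects $FH_\gamma$. By (a), the only morphism $FC_\alpha\to FH_\gamma$ is $Fc_{\alpha\gamma}$, which gives (G1). By (b), faithfulness of $F$, and the observation above, we have $\im Fc_{\alpha\gamma}<\im Fc_{\alpha+1,\gamma}$ for $\alpha<\gamma$. This gives (G2) and (G3). In $\ck^{\op}$ we take the chain $FH$ and the objects $FC_\alpha$, and argue in the same way with (c) in place of (b).

$(2)$. We use the same objects as in (1). The morphisms $FC_\alpha\to FH_\gamma$ are now the pairwise distinct multiples $n\cdot Fc_{\alpha\gamma}$ with $n\in\mathbb Z$. Restriction along the chain preserves $n$, so (G1) holds. The zero morphism is stationary. Let $n\neq0$ and $\alpha<\gamma$, and take $u,v$ as in (b). Then $Fu$ and $Fv$ agree after composition with $n\cdot Fc_{\alpha\gamma}$, whereas
$$n\cdot F(uc_{\alpha+1,\gamma})\neq n\cdot F(vc_{\alpha+1,\gamma}),$$
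these being non-zero multiples of distinct basis elements. The observation gives (G2) and (G3). The case of $\ck^{\op}$ follows in the same way from (c).

$(3)$. Consider the chain $FH\colon\Ord\to\Comp$ and the objects $FC_\alpha$. By (d) and faithfulness, the map $Fc_{\alpha\gamma}\colon FH_\gamma\to FC_\alpha$ is not constant; in particular $FH_\gamma$ is non-empty. So the continuous maps $FH_\gamma\to FC_\alpha$ are $Fc_{\alpha\gamma}$ together with one constant map for each point of $FC_\alpha$. Restriction along the chain respects this description, which gives (G1). Constant maps are stationary. By (c) and the observation, $\im Fc_{\alpha\gamma}<\im Fc_{\alpha,\gamma+1}$ for $\gamma<\alpha$, and (G2) and (G3) follow.
\end{proof}

\begin{exams}\label{embeddings}
Functors of these three kinds are provided by known embedding theorems.
\begin{enumerate}
\item Hypothesis (1) holds trivially for $\Gra$. It holds for semigroups by Hedrl\'in and Lambek~\cite{HL}, and for commutative unital rings by Fried and Sichler~\cite{FS}.
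\item Hypothesis (2) holds for the category $\Ab$ of abelian groups, by the main theorem of Prze\'zdziecki~\cite{P}.
\item Hypothesis (3) holds by a theorem of Trnkov\'a; see \cite[Chapter~VI]{PT}.
\end{enumerate}
The categories in (1) and (2) are locally finitely presentable. By Gelfand duality, $\Comp^{\op}$ is locally $\aleph_1$-presentable~\cite{GU}. Hence all of them satisfy Assumption~\ref{assum}.
\end{exams}

\section{Intersections and weak Vop\v enka's principle}

It remains to prove the positive result for coreflective subcategories. We cannot dualize Theorem~\ref{limit-closed}, because the corresponding statement for colimit-closed subcategories is equivalent to the full Vop\v enka's principle~\cite{RTA}. However, an intersection of coreflective subcategories is also a co-orthogonality class. For such classes we can apply Theorem~\ref{limit-closed} in a slice, as in the usual construction of factorizations from reflections.

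\begin{propo}\label{coorthogonal}
Under weak Vop\v enka's principle, every co-orthogonality class in a locally presentable category $\ck$ is coreflective.
\end{propo}
\begin{proof}
Let $\cc$ be the co-orthogonality class of a class $\cm$ of morphisms, and let $X\in\ck$. Let $\cd$ be the subcategory of $\ck/X$ consisting of those $d\colon D\to X$ for which $\ck(Y,d)$ is a bijection for all $Y\in\cc$. These are the objects sent to a terminal object by each of the limit-preserving functors
$$\ck(Y,-)\colon\ck/X\longrightarrow\Set/\ck(Y,X),\qquad Y\in\cc.$$
So $\cd$ is closed under limits. By Theorem~\ref{limit-closed} it is reflective in $\ck/X$, and therefore has an initial object $z\colon Z\to X$. To see that $z$ is a coreflection in $\cc$, we only have to prove that $Z\in\cc$.

Take $m\colon A\to B$ in $\cm$ and $f\colon Z\to B$, and let $q\colon Q\to Z$ be the pullback of $m$ along $f$. For $Y\in\cc$, the map $\ck(Y,q)$ is a pullback of the bijection $\ck(Y,m)$, so $zq\in\cd$. Hence there is a unique $t\colon Z\to Q$ with $zqt=z$. The composite $qt$ is an endomorphism of the initial object $z$, so $t$ is a section of $q$. Any section $t'$ of $q$ satisfies $zqt'=z$, and thus equals $t$. Since sections of $q$ correspond to factorizations of $f$ through $m$, the map $\ck(Z,m)$ is a bijection.
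\end{proof}

\begin{theo}\label{main}
Let $\ck$ be the category of graphs, semigroups, commutative unital rings, or abelian groups, or the dual of one of these, or the category of groups, or that of compact Hausdorff spaces. The following are equivalent:
\begin{enumerate}
\item weak Vop\v enka's principle holds;
\item in every locally presentable category, the intersection of two reflective subcategories is reflective;
\item in every locally presentable category, the intersection of two coreflective subcategories is coreflective;
\item $\crr\cap\cs$ is reflective in $\Str(\LL)$ for every reflective subcategory $\crr$ of $\Str(\LL)$;
\item the intersection of two reflective subcategories of $\ck$ is always reflective;
\item every object of $\ck$ has a weak reflection in the intersection of any two reflective subcategories of $\ck$.
\end{enumerate}
\end{theo}
\begin{proof}
The implication $(1)\Rightarrow(2)$ follows from Theorem~\ref{limit-closed}, $(2)\Rightarrow(4)$ is trivial, and $(4)\Rightarrow(1)$ is Theorem~\ref{atomic}.

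A coreflective subcategory is the co-orthogonality class of its coreflection morphisms, and co-orthogonality classes are closed under intersections. So Proposition~\ref{coorthogonal} gives $(1)\Rightarrow(3)$. Since $\ck$ or $\ck^{\op}$ is locally presentable, we also get $(1)\Rightarrow(5)$, and $(5)\Rightarrow(6)$ is trivial.

For $(6)\Rightarrow(1)$, suppose that the principle fails. If $\ck$ is not the category of groups, then it has a gap by Proposition~\ref{transfer} and Examples~\ref{embeddings}, and (6) fails by Theorem~\ref{gap-theorem}. Since $\Ab$ is reflective in the category of groups, the counterexample for $\Ab$ serves for groups as well.

Finally, (3) implies (5) for $\ck=\Gra^{\op}$, and hence implies (1).
\end{proof}

\begin{rem}
The proofs of $(1)\Rightarrow(2)$ and $(1)\Rightarrow(3)$ apply to intersections of arbitrary families, even those indexed by a proper class. Thus, if binary intersections preserve reflectivity in all locally presentable categories, then all intersections do, and likewise for coreflectivity.
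\end{rem}

The theorem can be restated in the order-theoretic terms of~\cite{K}.

\begin{coro}
Let $\ck$ be as in Theorem~\ref{main}. The reflective subcategories of $\ck$, ordered by inclusion, form a lattice if and only if weak Vop\v enka's principle holds.
\end{coro}
\begin{proof}
Let $\crr_0$ and $\crr_1$ be reflective. Their union satisfies the solution set condition, so they have a join by Lemma~\ref{hull}. By the same lemma, each $Y\in\crr_0\cap\crr_1$ lies in a reflective subcategory $\widehat{\{Y\}}$ contained in $\crr_0\cap\crr_1$. Hence a meet, if it exists, is the intersection, as observed in~\cite{K}. Now apply Theorem~\ref{main}.
\end{proof}

\begin{exam}
In the approximation theory of modules, weak reflections and weak coreflections are called preenvelopes and precovers. A reflection is an envelope, and a coreflection is a cover. Thus, if weak Vop\v enka's principle fails, there are two enveloping classes of abelian groups, both closed under limits, whose intersection is not preenveloping. There are also two covering classes, both closed under colimits, whose intersection is not precovering.
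\end{exam}

Our last application is to homotopical localizations. Casacuberta and Guti\'errez~\cite{CG} showed that weak Vop\v enka's principle is equivalent to the existence of localizations at arbitrary classes of morphisms in presentable $\infty$-categories. It turns out that the principle is needed already to combine two localizations which are known to exist.

\begin{coro}\label{homotopy}
In the $\infty$-category of spaces, the intersection of two reflective subcategories is always reflective if and only if weak Vop\v enka's principle holds. The same is true in the $\infty$-category of spectra, where subcategories are not required to be closed under suspension.
\end{coro}
\begin{proof}
The intersection consists of the objects which are local for both classes of reflection morphisms. So it is reflective under the principle, by the result of~\cite{CG} just recalled.

For the converse, let $\crr$ be a subcategory of $\Ab$. Let $\crr^\flat$ consist of the spaces each of whose components is a $K(B,1)$ with $B\in\crr$. Let $\crr^\sharp$ consist of the spectra $Y$ with $\pi_0Y\in\crr$ and $\pi_nY=0$ for $n>0$. We claim that both are reflective when $\crr$ is. Write $L$ for the reflector from groups to $\crr$.

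For a connected space $X$ and $B\in\crr$, the space of maps $X\to K(B,1)$ is naturally equivalent to the action groupoid of $B$ acting on $\operatorname{Hom}(\pi_1X,B)$ by conjugation. Hence $X\to K(L\pi_1X,1)$ is a reflection in $\crr^\flat$. A general space is reflected componentwise.

For a connective spectrum $W$ and $Y\in\crr^\sharp$, the space of maps $W\to Y$ is equivalent to the set $\operatorname{Hom}(\pi_0W,\pi_0Y)$. Thus, for any spectrum $X$, the objects of $\crr^\sharp$ are local for the map from $\tau_{\geq0}X$ to the Eilenberg--Mac Lane spectrum of $L\pi_0X$. Let $X\to X'$ be the pushout of this map along $\tau_{\geq0}X\to X$. Then $\pi_0X'\cong L\pi_0X$ and $\pi_nX'=0$ for $n>0$, so $X\to X'$ is a reflection in $\crr^\sharp$. This proves the claim.

If the principle fails, Theorem~\ref{main} gives reflective subcategories $\crr_0,\crr_1$ of $\Ab$ and an abelian group $A$ with no weak reflection in $\crr_0\cap\crr_1$. A reflection of $K(A,1)$ in $\crr_0^\flat\cap\crr_1^\flat=(\crr_0\cap\crr_1)^\flat$ would induce such a weak reflection on fundamental groups; base points do not matter here because the groups are abelian. Likewise, a reflection of the Eilenberg--Mac Lane spectrum of $A$ in $\crr_0^\sharp\cap\crr_1^\sharp$ would induce one on $\pi_0$. So neither intersection is reflective.
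\end{proof}

\end{document}
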